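# Regular-to-chaotic tunneling rates from a variational principle and a sharp sum rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove three results on the tunneling rates of the low-lying states of a regular island as $h\to0$, with all resonance chains included. For almost every kick strength, the rate is given by an asymptotically exact formula in terms of the closed system. It also equals the minimum of a golden-rule functional over fictitious systems, up to a factor polynomial in $1/h$. Integrated over the kick strength, the tunneling exponent cannot exceed that of a harmonic island, and this bound is attained. The results apply to the standard map and need no assumption on the chaotic sea.

---

The decay of a state in a one-dimensional well is governed by a single action integral. No comparable rule is known for dynamical tunneling [1] out of a regular island, where the barrier consists of invariant curves with resonance chains between them. This process is the elementary step of chaos-assisted tunneling [2], and it has been observed with cold atoms and in microwave and optical cavities. Ref. [3] is a recent review.

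The available predictions depend on the ratio of $h$ to the island area $A$. When it is not too small, Bäcker, Ketzmerick, Löck and Schilling [4] compare the quantum map $U$ with a fictitious integrable map $U_{\rm reg}$. Their rate is the squared norm of $(U-U_{\rm reg})\psi_{\rm reg}$, projected onto the chaotic region. The projector is dropped when $U_{\rm reg}$ is accurate [4,5]. For a harmonic island and fixed quantum number they obtain the exponent $2A/h$. For smaller $h$, resonance-assisted tunneling [6] was incorporated in Refs. [7–9], and Ref. [8] expresses the rate by the weight of $\psi_{\rm reg}$ in the absorbing region. These predictions come without error bounds. They retain a few resonance chains, while arbitrarily many are resolved as $h\to0$.

In this paper we treat the limit $h\to0$ rigorously. We first derive an exact asymptotic formula for the rate, Eq. (5), and turn the fictitious-system prescription into a two-sided variational principle, Eq. (7). We then continue the kick strength into the complex plane, where the map becomes dissipative and the tunneling tail can be estimated directly. This leads to the sum rule, Eq. (12), an explicit lower bound on the rates of a non-integrable island.

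We consider kicked maps on the unit torus. Let $N=1/h$ be even, $\hbar=1/(2\pi N)$, and let $q$ run over the grid $j/N\in(-\tfrac12,\tfrac12]$. The quantum map is

$$
U(K)=e^{-iKB/2}\,U_T\,e^{-iKB/2},\qquad B=\frac{V(\hat q)}{\hbar},\qquad \langle q|U_T|q'\rangle=\frac{e^{i(q-q')^2/2\hbar}}{\sqrt{iN}} . \tag{1}
$$

The kick $V$ is continuous, 1-periodic and positive away from the integers. Near $0$ it is analytic, with $V=q^2/2+O(q^3)$. Hence $V\ge c_0q^2$ on $[-\tfrac12,\tfrac12]$ for some $c_0>0$. The standard map has $V=(1-\cos2\pi q)/4\pi^2$. For $0<K<4$ the origin is elliptic, with rotation angle $\omega\in(0,\pi)$ given by $2\cos\omega=2-K$.

The leak is a finite union of closed $q$-intervals of positive length, at distance $a\in(0,\tfrac12)$ from the origin. It may be arbitrarily thin. With $L$ its projector and $P=1-L$, an eigenvalue $\lambda$ of $PUP$ has the rate $\gamma=-2\ln|\lambda|$. The symmetric ordering in Eq. (1) gives the same rates as the ordering used in Ref. [4].

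We fix a quantum number $m$ and put $x=q/\sqrt\hbar$. Let $f_0$ be the oscillator state $H_m(\beta x)e^{-\beta^2x^2/2}$ with $\beta^2=\sin\omega$, sampled on the grid and normalized. We call the $m$-th level *isolated* if $U(K)$ has a simple eigenvalue $z$, with unit eigenvector $u$ and distance $\Delta$ from the remaining spectrum, such that

$$
|\langle f_0,u\rangle|\ge0.9,\qquad \|Lu\|\le N^{-10},\qquad \Delta\ge\tfrac12N^{-5}. \tag{2}
$$

Let $\mathcal G_N$ be the set of such $K\in(0,4)$. We prove below that *almost every $K\in(0,4)$ lies in $\mathcal G_N$ for all large $N$, with $\|Lu\|=O(N^{-\infty})$.* Throughout, $N$ is large, and $c,C$ denote positive constants independent of $N$.

To find the rate for $K\in\mathcal G_N$, let $z_n,u_n$ be the other eigenpairs of $U$ and put $r=Lu$. On the range of $L$ define the Hermitian reaction matrix

$$
W=i\sum_n\frac{z+z_n}{z-z_n}\,L|u_n\rangle\langle u_n|L,\qquad 1+W^2\le\frac4{\Delta^2}. \tag{3}
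$$

Since $PUP$ and $UP=U-UL$ have the same characteristic polynomial,

$$
\det(\lambda-PUP)=\det(\lambda-U)\,\det\nolimits_L\!\big[\lambda L(\lambda-U)^{-1}L\big].
$$

The last matrix is $\lambda|r\rangle\langle r|/(\lambda-z)+D$, where $D=\sum_n\lambda(\lambda-z_n)^{-1}L|u_n\rangle\langle u_n|L$. At $\lambda=z$ one has $D=D_0-\tfrac12|r\rangle\langle r|$, with $D_0=(1-iW)/2$ and $\|D_0^{-1}\|\le2$. In the disc $|\lambda-z|\le\Delta^2/16$ it follows that

$$
\|D-D_0\|\le\tfrac12\|r\|^2+2|\lambda-z|/\Delta^2\le\tfrac14 .
$$

Thus $\|D^{-1}\|\le4$, and the eigenvalues in this disc are the roots of

$$
\lambda-z+\lambda\langle r|D^{-1}|r\rangle=0. \tag{4}
$$

By Rouché's theorem there is exactly one, and it satisfies $|\lambda-z|\le5\|r\|^2$. Its rate is the tunneling rate $\gamma_m$.

Now put $\Gamma=4\langle r|(1+W^2)^{-1}|r\rangle$. This number equals each of $2\,{\rm Re}\langle r|D_0^{-1}|r\rangle$, $\|D_0^{-1}r\|^2$ and $\|(D_0^{\dagger})^{-1}r\|^2$. The resolvent identity therefore turns Eq. (4) into

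$$
z/\lambda=1+\langle r|D_0^{-1}|r\rangle+O(\Gamma\|r\|^2/\Delta^2).
$$

Taking the squared modulus and using $|\langle r|D_0^{-1}|r\rangle|^2\le\Gamma\|r\|^2$, we obtain

$$
\gamma_m=\Gamma\,\big[1+O(\|r\|^2/\Delta^2)\big],\qquad \Delta^2\|r\|^2\le\Gamma\le4\|r\|^2 . \tag{5}
$$

For almost every $K$ the relative error is $O(N^{-\infty})$.

We next admit any fictitious unitary map with an eigenstate $U_{\rm reg}\psi=\zeta\psi$ such that $\|\psi\|=1$ and $|\langle f_0,\psi\rangle|\ge0.8$. It need not be the quantization of a smooth Hamiltonian. To it we assign

$$
\mathcal J=\|(U-U_{\rm reg})\psi\|^2+\|L\psi\|^2 . \tag{6}
$$

The first term is the unprojected prediction of Refs. [4,5], and the second is that of Ref. [8].

Let $d=\|(U-\zeta)\psi\|$. The two overlap conditions give $|\langle u,\psi\rangle|\ge\tfrac13$. Hence $|\zeta-z|\le3d$ and $\|\psi-\langle u,\psi\rangle u\|\le4d/\Delta$, so that $\|r\|\le3\|L\psi\|+12d/\Delta$. Equation (5) then gives $\gamma_m\le C\mathcal J/\Delta^2$.

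Conversely, take for $\psi$ the eigenvector of $PUP$ belonging to $\lambda$, and take $\zeta=\lambda/|\lambda|$. Then $L\psi=0$ and $\mathcal J=2(1-|\lambda|)\le\gamma_m$. This state is admissible, because $\|(U-z)\psi\|=O(N^{-10})\ll\Delta$ places it close to a multiple of $u$. We have shown that on $\mathcal G_N$

$$
\boxed{\ \min\mathcal J\ \le\ \gamma_m\ \le\ C\,N^{10}\,\min\mathcal J\ } \tag{7}
$$

which is the first main result. Every fictitious system yields an upper bound on the rate, and the best one yields its exponent. The polynomial factor does not affect the exponent, since $\gamma_m=O(N^{-\infty})$ for almost every $K$.

It remains to prove isolation. We prepare for the sum rule by allowing $K=k-i\eta$ with $\eta\ge0$, where $U$ is a contraction and $U^T=U$. Regard grid vectors as step functions in $L^2(dx)$. The kernel of $U$ then converges locally uniformly to that of a contraction $M$,

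$$
M(x,x')=(2\pi i)^{-1/2}e^{i(x-x')^2/2-iK(x^2+x'^2)/4}.
$$

For $\eta>0$ or $K\in(0,4)$, let $\Lambda$ solve $\Lambda+\Lambda^{-1}=2-K$ with ${\rm Im}\,\Lambda>0$. Then $|\Lambda|>1$ in the first case and $\Lambda=e^{i\omega}$ in the second. Mehler's formula gives

$$
M\varphi_n=\Lambda^{-n-1/2}\varphi_n,\qquad \varphi_n=H_n(\beta x)e^{-\beta^2x^2/2},\qquad \beta^2=\frac{\Lambda-\Lambda^{-1}}{2i}. \tag{8}
$$

Here ${\rm Re}\,\beta^2>0$, the $\varphi_n$ span a dense subspace, and $\int\varphi_n^2\,dx\ne0$.

Fix a compact interval $I\subset(0,4)$ and set

$$
C_1=1+\max_I|\partial_K\Lambda^{-m-1/2}|,\qquad C_0=(2C_1+2)/c_0 .
$$

Choose an integer $Q>\max(C_0,m+120)$, and remove from $I$ the finitely many points at which $\Lambda^n=1$ for some $1\le n\le Q$. In what remains, choose finite unions of closed intervals $E\subset{\rm int}\,E'$. With suitable $I$, the set $E$ can contain any prescribed $K$ with irrational $\omega/2\pi$, and its measure can be arbitrarily close to $4$. For given $\eta_0>0$ and $R_0$ we work on the compact set

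$$
\mathcal D=\{|K|\le R_0+1,\ \eta\ge\eta_0\}\cup\{k\in E',\ 0\le\eta\le\eta_0\}.
$$

Expand the kicks in $\sqrt\hbar$. At order $\hbar^{j/2}$, Rayleigh–Schrödinger theory for $\varphi_m$ involves only the $\varphi_n$ with $n\le m+3j$. For $j\le39$ none of its denominators vanishes on $\mathcal D$. By Poisson summation, periodizing and sampling a function intertwines free propagation on the line with $U_T$. The Taylor remainders of the kicks are controlled by the Gaussian decay. We thus obtain a vector $f$ and a number $\tilde z$, holomorphic near $\mathcal D$, with

$$
f=\varphi_m+o(1),\qquad \tilde z=\Lambda^{-m-1/2}+O(\sqrt\hbar),\qquad e:=(U-\tilde z)f=O(N^{-20}), \tag{9}
$$

uniformly on $\mathcal D$. Their $K$-derivatives are bounded. On $E'$ we have $|\tilde z|=1+O(N^{-20})$, and near $E'$ we have $|\tilde z'|\le C_1$.

The following *exclusion property* rules out a second state of the same kind. Let $N\to\infty$ and $K_N\to K$ in $\mathcal D$. Suppose that either $\eta>0$, or $K$ is real and

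$$
\limsup_N\,\langle v_N,\min(x^2,R^2)\,v_N\rangle\le C_0\quad\text{for every }R. \tag{10}
$$

Then unit vectors $v_N$ cannot satisfy both $f^Tv_N=0$ and $\|(U-\tilde z)v_N\|\to0$.

To prove this, assume they do, and let $\chi_R$ project onto $|x|\le R$. In both cases $\limsup_N\|(1-\chi_R)v_N\|\to0$ as $R\to\infty$. For $\eta>0$ this follows from $\|(1-\chi_R)U\|\le e^{-c_0\eta R^2/2}$. Up to these tails, $v_N=\tilde z^{-1}\chi_RU\chi_Rv_N+o(1)$. Moreover, $\chi_RU\chi_R\to\chi_RM\chi_R$ in Hilbert–Schmidt norm. A weakly convergent subsequence therefore converges strongly. Its limit is a unit vector $v$ with $Mv=\Lambda^{-m-1/2}v$ and $\int\varphi_mv=0$.

If $\eta>0$, the eigenvalues in Eq. (8) are distinct. Since $M$ is symmetric, $\int\varphi_nv=0$ for all $n$, so $v=0$, which is absurd. If $K$ is real, $v$ is a combination of levels $n\ne m$ with $\Lambda^{n-m}=1$. These levels exceed $Q$ and differ by more than $Q$, so $x^2$ does not couple them. Hence $\int x^2|v|^2>Q>C_0$, contradicting Eq. (10).

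Any competing level must therefore have large $\langle B\rangle$, which means that it moves quickly with $k$. We now show that such levels are rarely close to $\tilde z$. For $k\in E$ write $\tilde z/|\tilde z|=e^{-i\theta}$ and $\tilde U=e^{i\theta}e^{-ikB}U_T$. Then $\tilde U'=-iX\tilde U$ with $X=B-\theta'$. Denote the eigenvalues of $\tilde U$ by $e^{-i\vartheta_\mu}$, and let $\Pi$ project onto the window $|\vartheta_\mu|\le\varepsilon=N^{-5}$.

Choose a smooth $2\pi$-periodic function $\sigma$ with $|\sigma|\le2\pi$, with $\sigma'\ge-1$ everywhere, and with $\sigma'\ge1/\varepsilon$ on $[-\varepsilon,\varepsilon]$. Let $\hat\sigma$ be the function of $\tilde U$ with eigenvalues $\sigma(\vartheta_\mu)$. The quantity $Y={\rm tr}(X\hat\sigma)$ is $O(N^2)$. The divided-difference formula for the derivative of a matrix function gives

$$
Y'=\sum_{\mu,\nu}|X_{\mu\nu}|^2\,\frac{\sigma(\vartheta_\mu)-\sigma(\vartheta_\nu)}{2\tan[(\vartheta_\mu-\vartheta_\nu)/2]}-\theta''\,{\rm tr}\,\hat\sigma, \tag{11}
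$$

where the fraction means $\sigma'$ for coinciding phases. The fraction is the mean of $\sigma'$ over the shorter arc, multiplied by a number in $[0,1]$. It is always at least $-1$, and it is at least $1/(2\varepsilon)$ when both phases lie in the window. Since ${\rm tr}X^2=O(N^3)$, integration gives

$$
\int_E\|\Pi X\Pi\|^2\,dk\le C\varepsilon N^3 .
$$

Hence $G_N=\{k\in E:\|\Pi X\Pi\|\le1\}$ misses only a subset of $E$ of measure $O(N^{-2})$.

The maps $\tilde U$ and $e^{i\theta}U$ are conjugate by a unitary commuting with $B$. For $k\in G_N$, every unit vector in the corresponding window of $U$ thus has $\langle B\rangle\le C_1+2$, and so obeys Eq. (10). A window of dimension two or more would contain such a vector with $f^Tv=0$. This is excluded for large $N$.

By Eq. (9), the window therefore contains exactly one eigenvalue $z=\tilde z+O(N^{-20})$, and $f$ lies within $O(N^{-15})$ of its eigenspace. This proves $G_N\subset\mathcal G_N$. The Borel–Cantelli lemma, applied to countably many sets $E$, gives isolation for almost every $K$ and all large $N$. For irrational $\omega/2\pi$ the expansion (9) can be taken to any order, which gives $\|Lu\|=O(N^{-\infty})$.

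We now turn to the size of the rates. For $K\in\mathcal G_N$ define the tunneling exponent $S_N(K)=\hbar\ln(1/\gamma_m)$. The second main result is that, for every kick and leak as above, every fixed $m$ and every cutoff $S_0>0$,

$$
\boxed{\ \limsup_{N\to\infty}\int_{\mathcal G_N}\min\{S_N(K),S_0\}\,dK\ \le\ \pi a^2\ } \tag{12}
$$

Since $E$ can almost fill $(0,4)$, it suffices to prove $\limsup_N\int_{G_N}S_N\,dk\le\pi a^2$ for each $E$. We continue the eigenstate to complex $K$, estimate its tail at $K=-i\kappa$, and transfer the estimate back to the real axis.

For the continuation let

$$
\mathcal D_N=\{K\in\mathcal D:\ \eta\ge N^{-8}\ \text{ or }\ {\rm dist}(K,G_N)\le2N^{-7}\}.
$$

We claim that on this set

$$
\|(U-\tilde z)v\|\ge cN^{-8}\|v\|\qquad\text{whenever } f^Tv=0. \tag{13}
$$

For $\eta\ge N^{-8}$ the bound holds even with $c\eta$ in place of $cN^{-8}$. Otherwise there would be a sequence of unit vectors with residual $o(\eta)$. By the exclusion property, $\eta\to0$ along it. But then

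$$
\langle v,(1-e^{-\eta B})v\rangle\le1-\|Uv\|^2\le2(1-|\tilde z|)+o(\eta)\le(2C_1+o(1))\,\eta .
$$

Since $B\ge c_0x^2$, this implies Eq. (10), again a contradiction.

For $k\in G_N$, the simple eigenvector $u$ of the symmetric unitary $U$ can be chosen real. Then $f^Tv=0$ implies $\langle u,v\rangle=O(N^{-15})\|v\|$, and the gap gives the bound with $cN^{-5}$. It persists within distance $2N^{-7}$, because $\|\partial_KU\|=O(N)$ for $\eta\ge0$. This proves Eq. (13).

Let $\Pi_f=1-ff^T/f^Tf$, which is bounded by Eq. (9). Because $U^T=U$, a vector $f+v$ with $f^Tv=0$ is an eigenvector with eigenvalue $\zeta$ exactly when

$$
\Pi_f(U-\zeta)v=-\Pi_fe,\qquad \zeta-\tilde z=e^T(f+v)/f^Tf .
$$

By Eq. (13), the first equation has a unique solution $v=O(N^{-12})$ for $|\zeta-\tilde z|\le cN^{-8}/4$. By Rouché's theorem, the second then has a unique, simple root in that disc. We obtain an eigenvalue $z(K)$ and an eigenvector $u(K)=f+O(N^{-12})$, both holomorphic near every point of $\mathcal D_N$. On $G_N$ they agree with the isolated level, up to normalization.

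The vector $w=U_Te^{-iKB/2}u$ is holomorphic and bounded. On $G_N$ it satisfies $|w(q)|=|u(q)|$. For a suitable $C$, the function $\Phi=\hbar\ln(\|Lw\|^2/C)$ is therefore subharmonic and nonpositive, and Eq. (5) gives

$$
S_N\le-\Phi+O(\hbar\ln N)\qquad\text{on }G_N. \tag{14}
$$

To estimate the tail, reflect $q$ if necessary so that the leak contains an interval $[a,b]$ with $a<b<\tfrac12$. We claim that, for all large $\kappa$ and any sequence $\kappa_N\to\kappa$,

$$
\liminf_N\Phi(-i\kappa_N)\ge-\frac{b^2}{\kappa}-\frac{C}{\kappa^2}. \tag{15}
$$

In its proof we write $\kappa$ for $\kappa_N$. Constants are independent of $\kappa$ unless they carry it as a subscript.

The eigenvalue equation reads $w=z^{-1}U_Te^{-\kappa B}w$. On the grid, $e^{-iq^2/2\hbar}w(q)$ therefore coincides with the entire function

$$
G(q)=\frac1{z\sqrt{iN}}\sum_{q'}e^{[-iqq'+iq'^2/2-\kappa V(q')]/\hbar}\,w(q'). \tag{16}
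$$

Write $q=q_R+iq_I$. The Cauchy–Schwarz inequality gives $|G(q)|\le C_\kappa e^{q_I^2/(4c_0\kappa\hbar)}$. We improve this for $|q|\le\tfrac12$.

Fix $A_0\ge3$ with $c_0A_0^2-A_0/2\ge1$. Choose $\ell\in[A_0/\kappa,A_0/\kappa+h]$ midway between grid points. The terms with $|q'|>\ell$ contribute at most $C_\kappa e^{-1/(\kappa\hbar)}$ to Eq. (16). The other terms are the grid values of

$$
H(y)=e^{[-iqy+iy^2-\kappa V(y)]/\hbar}\,G(y).
$$

For large $\kappa$ this function is holomorphic in the region $y=s+it$ with $|s|\le\ell$ and $|t|\le2/\kappa$. There it obeys

$$
\hbar\ln|H(y)|\le q_Rt+\tfrac12\kappa t^2+q_Is-\tfrac12\kappa s^2+C/\kappa^2 . \tag{17}
$$

For $q_R\le0$, write the sum of these terms as $N\oint H(y)(e^{iy/\hbar}-1)^{-1}dy$. Take the rectangle with sides $s=\pm\ell$, top $t=|q_R|/\kappa+h$ and bottom $t=-(1-|q_R|)/\kappa$. The denominator contributes at most a factor $2$ on the top and on the vertical sides, and at most $2e^{t/\hbar}$ on the bottom. Apart from the error $C/\kappa^2$, Eq. (17) then bounds the exponents on the top, bottom and vertical sides by

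$$
\frac{q_I^2-q_R^2}{2\kappa},\qquad \frac{q_I^2-(1-|q_R|)^2}{2\kappa},\qquad -\frac1\kappa .
$$

The first is the largest. The case $q_R\ge0$ follows by reflection. Consequently

$$
F(q)=G(q)\,e^{q^2/(2\kappa\hbar)}\quad\text{satisfies}\quad |F|\le e^{\tau}\ \text{ on }|q|\le\tfrac12,\qquad \tau=\frac{C}{\kappa^2\hbar}. \tag{18}
$$

This upper bound forces a lower bound. Since $u\to\varphi_m$, there is a grid point $q_0=O(\sqrt\hbar)$ with $|u(q_0)|\ge1/N$. Hence $|F(q_0)|\ge|z|/N\ge e^{-\tau}$.

Put $\xi=\tfrac12+b<1$ and $n=\lceil3\tau/\ln(1/\xi)\rceil=O(N/\kappa^2)$. For large $\kappa$ we can choose grid points $q_1<\dots<q_n$ in $[a,b]$ with spacing at least $(b-a)/2n$. The Blaschke product

$$
\mathcal B(q)=\prod_{j=1}^n\frac{2(q-q_j)}{1-4q_jq}
$$

has modulus one on $|q|=\tfrac12$. It also satisfies $|\mathcal B(q_0)|\le\xi^n$ and

$$
|\mathcal B'(q_j)|\ge\Big(\frac{b-a}n\Big)^{n-1}(j-1)!\,(n-j)!\ge\Big(\frac{b-a}{6}\Big)^n .
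$$

Integrating $F(q)/[\mathcal B(q)(q-q_0)]$ over the circle $|q|=\tfrac12$ gives

$$
e^{-\tau}\le|F(q_0)|\le2\xi^ne^{\tau}+\frac{2n}a\Big(\frac{6}{b-a}\Big)^n\max_j|F(q_j)| . \tag{19}
$$

The first term on the right is at most $2e^{-2\tau}$. Thus $\max_j|F(q_j)|\ge e^{-C/(\kappa^2\hbar)}$. Since $|w(q_j)|\ge|F(q_j)|e^{-b^2/(2\kappa\hbar)}$, Eq. (15) follows.

For the transfer to the real axis, consider

$$
\Omega=\{|K|<R_0,\ \eta>0\}\setminus\{k\notin{\rm int}\,E',\ \eta\le\eta_0\}.
$$

As $\eta_0\to0$ and $R_0\to\infty$, this domain exhausts the lower half-plane, and its Green function increases to that of the half-plane. By reflection across $E'$, the normal derivatives converge uniformly near $E$. The harmonic measure seen from $-i\kappa$ therefore has a density near $E$ which tends to $\kappa/[\pi(\kappa^2+k^2)]$. Given $\rho>0$, fix $\eta_0$ and $R_0$ so that this density exceeds

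$$
p_0=\frac{(1-\rho)\,\kappa}{\pi(\kappa^2+16)} .
$$

The shifted closure $\overline\Omega-iN^{-8}$ lies in $\mathcal D_N$. Let $G_N^+$ be the real $N^{-7}$-neighborhood of $G_N$. Since $\Phi$ is subharmonic and nonpositive,

$$
\Phi(-i\kappa-iN^{-8})\le p_0\int_{G_N^+}\Phi(k-iN^{-8})\,dk\le p_0\,[1-O(1/N)]\int_{G_N}\Phi\,dk . \tag{20}
$$

For the second inequality, use the lower half-disc of radius $N^{-7}$ about $k\in G_N^+$, which also lies in $\mathcal D_N$. It gives $\Phi(k-iN^{-8})\le\int\Phi(k+t)\,p(t)\,dt$. Here $p\ge0$ is independent of $k$, is supported in $|t|<N^{-7}$, and has mass $1-O(1/N)$. Integrating over $k$ and using $G_N^++t\supset G_N$ proves the inequality.

Equations (14), (15) and (20) together give

$$
\limsup_N\int_{G_N}S_N\,dk\le\frac{\pi}{1-\rho}\Big(1+\frac{16}{\kappa^2}\Big)\Big(b^2+\frac C\kappa\Big).
$$

The left side does not depend on $\rho$, $\kappa$ or $b$. Letting $\rho\to0$, then $\kappa\to\infty$, and finally $b\to a$ proves Eq. (12).

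Harmonic islands show that the constant is optimal. Suppose $V=q^2/2$ for $|q|\le a$, with any admissible continuation outside. Insert $\psi=f_0$ and $\zeta=e^{-i(m+1/2)\omega}$ into Eq. (6). The kicks differ from harmonic ones only where $|q|>a$. Both terms of $\mathcal J$ are therefore bounded by Gaussian tails, $\mathcal J\le N^Ce^{-a^2\sin\omega/\hbar}$. Equation (7) gives $S_N\ge a^2\sin\omega-o(1)$, uniformly on compact subintervals of $(0,4)$. On the other hand,

$$
\int_0^4a^2\sin\omega\,dK=2a^2\int_0^\pi\sin^2\omega\,d\omega=\pi a^2 . \tag{21}
$$

So equality holds in Eq. (12) for $S_0>a^2$, and $S_N\to a^2\sin\omega$ in measure. The largest invariant ellipse avoiding the leak has area $A=\pi a^2\sin\omega$, so $a^2\sin\omega/\hbar=2A/h$. This is the exponent predicted in Ref. [4]. It is now also seen to be extremal: a nonlinear island that confines better over one range of $K$ must confine worse over another.

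For the standard map with absorption at $|q|\ge\tfrac14$, the opening used in Ref. [4], the right side of Eq. (12) is $\pi/16$. With the cutoff understood, the geometric mean of $\gamma_m$ over $0<K<4$ is therefore at least $\exp[-(\pi^2/32+o(1))/h]$. For any leak, the kick strengths with $\gamma_m<e^{-S_0/\hbar}$ have asymptotic measure at most $\pi a^2/S_0$.

These results are related to earlier work as follows. The algebra behind Eq. (5) is standard reaction-matrix theory [10]. What is added is the proof that the level is isolated, which makes the error controllable for a generic island. The use of level velocities to separate states follows Hassell and Gomes–Hassell [11], and Eq. (11) is in the spirit of Pechukas' level dynamics [12]. Quasimodes [13] bound rates from above only. Burq's exponential lower bound on resonance widths [14] relies on Carleman estimates for differential operators, and does not cover quantum maps.

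Subharmonicity in a complex parameter goes back to Herman [15], and Eq. (12) has the structure of the Bode–Fano bounds for passive networks [16]. The closest use in tunneling is by Fefferman, Shapiro and Weinstein, also with Kwon [17]. They obtain averaged lower bounds for magnetic double wells by analytic continuation. We know of no earlier lower bound of this kind for a non-integrable island of a quantum map.

In summary, Eqs. (5) and (7) give the regular-to-chaotic rate with controlled errors as $h\to0$, and Eq. (12) bounds its exponent by an explicit, optimal constant. The statements concern fixed $m$ and typical $K$. They do not certify a particular value such as $K=2.9$, and the compactness argument gives no explicit threshold for $N$. Three questions remain. (i) What is the deficit in Eq. (12) for the standard map? (ii) Can the minimum in Eq. (7) be approached by quantizing smooth classical Hamiltonians? (iii) Is there a sum rule for states with $m$ proportional to $1/h$?

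---

[1] M. J. Davis and E. J. Heller, J. Chem. Phys. **75**, 246 (1981).

[2] O. Bohigas, S. Tomsovic, and D. Ullmo, Phys. Rep. **223**, 43 (1993).

[3] A. Shudo, *Chaos and Quantum Tunneling*, arXiv:2604.12926.

[4] A. Bäcker, R. Ketzmerick, S. Löck, and L. Schilling, Phys. Rev. Lett. **100**, 104101 (2008); arXiv:0707.0217.

[5] A. Bäcker, R. Ketzmerick, and S. Löck, Phys. Rev. E **82**, 056208 (2010).

[6] O. Brodier, P. Schlagheck, and D. Ullmo, Phys. Rev. Lett. **87**, 064101 (2001).

[7] S. Löck, A. Bäcker, R. Ketzmerick, and P. Schlagheck, Phys. Rev. Lett. **104**, 114101 (2010).

[8] N. Mertig, J. Kullig, C. Löbner, A. Bäcker, and R. Ketzmerick, arXiv:1607.06477.

[9] F. Fritzsch, A. Bäcker, R. Ketzmerick, and N. Mertig, arXiv:1609.09276.

[10] C. Mahaux and H. A. Weidenmüller, *Shell-Model Approach to Nuclear Reactions* (North-Holland, 1969); for maps, Y. V. Fyodorov and H.-J. Sommers, JETP Lett. **72**, 422 (2000).

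[11] A. Hassell, Ann. of Math. **171**, 605 (2010); S. Gomes and A. Hassell, arXiv:1811.11346.

[12] P. Pechukas, Phys. Rev. Lett. **51**, 943 (1983).

[13] G. Popov, Ann. Henri Poincaré **1**, 249 (2000).

[14] N. Burq, Acta Math. **180**, 1 (1998).

[15] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[16] H. W. Bode, *Network Analysis and Feedback Amplifier Design* (Van Nostrand, 1945); R. M. Fano, J. Franklin Inst. **249**, 57 (1950).

[17] C. L. Fefferman, J. Shapiro, and M. I. Weinstein, arXiv:2511.13470; C. L. Fefferman, S.-Y. Kwon, J. Shapiro, and M. I. Weinstein, arXiv:2610.26637.
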